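\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\defin}[1]{\textbf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\maps}{\colon}
\newcommand{\StrMC}{\mathsf{StrMC}}
\newcommand{\SSMC}{\mathsf{SSMC}}
\newcommand{\CMC}{\mathsf{CMC}}
\newcommand{\PreNet}{\mathsf{PreNet}}
\newcommand{\SNet}{\Sigma\text{-}\mathsf{net}}
\newcommand{\Petri}{\mathsf{Petri}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\pet}{\mathrm{pet}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\title{Recognizing Categories of Executions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
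Baez, Genovese, Master and Shulman showed that pre-nets, $\Sigma$-nets and
Petri nets generate three kinds of monoidal category by left adjoint functors.
We turn each of these adjunctions into an equivalence with an intrinsically
described subcategory. In the central case, a symmetric strict monoidal
category is generated by a $\Sigma$-net if and only if its invertible morphisms
are freely generated permutations, it has a length function, and any two
sequential or any two parallel decompositions of a morphism have a common
refinement. These four conditions are independent. We also show that all three
left adjoints are comonadic and that their images are closed under retracts. As
an application we prove that certain equalizers of categories of executions are
again categories of executions, and that $\Sigma$-nets are needed to generate
them even when one starts from pre-nets.
\end{abstract}

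\maketitle

\section{Introduction}
\label{sec:intro}

Running a Petri net is easy to describe. Tokens sit in places, and a transition
fires by removing some tokens and depositing others. Runs can be performed one
after another or side by side, so they are the morphisms of a monoidal category.
This observation goes back to Meseguer and Montanari \cite{MM}. Making it
functorial took much further work \cite{DMM,Sassone,BMMS,Master,Kock}, and the
outcome was organized by Baez, Genovese, Master and Shulman \cite{BGMS}: there
are three kinds of net, and each generates its category of executions by a left
adjoint.

An adjunction tells us how to map out of a category of executions. It does not
tell us how to recognize one. Suppose we are handed a monoidal category with no
generators singled out, perhaps a subcategory defined by equations. Is there a
net behind it?

For monoids the answer is a theorem of Levi \cite{Levi}. A monoid is free
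exactly when it has a length function and any two factorizations of an element
have a common refinement. In a net, two ways of interrupting a run need not be
nested, since either may be ahead of the other in some part of the net. But if
tokens can be told apart, the two interruptions fit into a diagram
\begin{equation}
\label{eq:diamond}
\begin{tikzcd}[row sep=small]
 & & u'\otimes v \ar[dr,"1\otimes c"] \\
 x \ar[r,"a"] & u\otimes v \ar[ur,"b\otimes 1"] \ar[dr,"1\otimes c"'] & &
 u'\otimes v' \ar[r,"d"] & y \\
 & & u\otimes v' \ar[ur,"b\otimes 1"']
\end{tikzcd}
\end{equation}
One interruption comes at the top and the other at the bottom. The part $a$
precedes both, the part $d$ follows both, and the remaining parts $b$ and $c$
are independent. We shall see that this property and its analogue for tensor
products are the essential features of a category of executions.

\section{The cast}
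\label{sec:cast}

We study the following adjunctions from \cite[Sections 3, 4 and 7]{BGMS}, with
left adjoints pointing up:
\begin{equation}
\label{eq:adjunctions}
\begin{tikzcd}[row sep=large,column sep=large]
 \StrMC \ar[d,shift left,"U"] & \SSMC \ar[d,shift left,"U"] &
 \CMC \ar[d,shift left,"U"] \\
 \PreNet \ar[u,shift left,"F"] & \SNet \ar[u,shift left,"F"] &
 \Petri \ar[u,shift left,"F"]
\end{tikzcd}
\end{equation}
The upper categories consist of strict monoidal categories, symmetric strict
monoidal categories, and commutative monoidal categories (commutative monoids in
$\mathsf{Cat}$). Their morphisms preserve all structure on the nose, and we call
them \defin{strict functors}. In each column, write $PS$ for the free category
of that kind on a set $S$. A net $N$ has a set $S$ of \defin{places} and, for
objects $x,y\in PS$, a set $N(x,y)$ of \defin{transitions}.
\begin{itemize}
\item For \defin{pre-nets}, $PS$ is the discrete category of words in $S$.
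\item For \defin{$\Sigma$-nets}, $PS$ is the groupoid of words and permutations.
Permutations act functorially on transitions: $t\in N(x,y)$,
$\alpha\maps x'\to x$ and $\beta\maps y\to y'$ give
$\beta\cdot t\cdot\alpha\in N(x',y')$. The orbits are \defin{transition
classes} and the stabilizers are \defin{isotropy groups}.
\item For \defin{Petri nets}, $PS$ is the discrete category $\N[S]$ of finite
multisets, which we also call words.
\end{itemize}
Morphisms of nets send places to places and transitions to transitions,
respecting sources, targets and the action. We call the morphisms of $PS$, and
their images under strict functors, \defin{symmetries}. In the outer columns
these are identities, and each transition class is a single transition. The
\defin{category of executions} $FN$ has this universal property: a strict
functor $FN\to C$ is an assignment of objects to places and of morphisms to
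transitions that respects sources and targets and turns the action of symmetries
into composition.

Here is our main result. The terms in (e) are defined in
Section~\ref{sec:refinement}. They refer only to composition and tensor product
in $C$.

\begin{thm}
\label{thm:main}
Let $F\dashv U$ be any of the adjunctions \eqref{eq:adjunctions}, and let $C$ be
an object of its upper category. The following are equivalent:
\begin{enumerate}
\item[(a)] $C\cong FN$ for some net $N$;
\item[(b)] $C$ is a retract of $FN$ for some net $N$;
\item[(c)] the counit $FUC\to C$ has a section;
\item[(d)] $C$ admits a coalgebra structure for the comonad $FU$;
\item[(e)] $C$ has free core and a length function, and it satisfies
\begin{itemize}
\item sequential and parallel refinement, in the case of $\SSMC$;
\item the chain and whiskering conditions, in the case of $\StrMC$ or $\CMC$.
\end{itemize}
\end{enumerate}
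When these hold, $N$ is isomorphic to the net of atoms of $C$, and the coalgebra
structure is unique. The functor $F$ is comonadic, and it is an equivalence from
the category of nets to the category of all such $C$ and the strict functors
that preserve places and atoms.
\end{thm}

The middle column is the heart of the matter. There the two refinement axioms
have a fixed finite shape and do not mention generators, yet they force all the
equations of $C$ to be those of string diagrams. The criterion for the outer
columns involves chains of diamonds and stays closer to a presentation.
Example~\ref{ex:collective} shows that for Petri nets a single diamond does not
suffice.

We recall the structure of $FN$ in Section~\ref{sec:executions}, introduce the
axioms in Section~\ref{sec:refinement}, and prove that (a) is equivalent to (e)
in Section~\ref{sec:images}. Section~\ref{sec:retracts} completes the proof of
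Theorem~\ref{thm:main}. In Section~\ref{sec:relation} we locate whole-grain
Petri nets in this picture and apply the theorem to equalizers.

Several earlier results are close to ours. Levi's lemma has a well-known version
for trace monoids \cite{CP}, which is the model for \eqref{eq:diamond}. Sassone
\cite{Sassone} characterized the replete image of a different functor, defined
on Petri nets alone, which sends a net to its strongly concatenable processes.
Winkowski \cite{Winkowski1,Winkowski2} axiomatized algebras of processes of
nets, and the idea of recognizing processes by how their decompositions fit
together is present there. Parallel composition in his algebras is only
partially defined, so they are not the monoidal categories of
\eqref{eq:adjunctions}. Kock \cite{Kock} described the executions of
$\Sigma$-nets, under the name of digraphical species, in terms of graphs. Recent
work in that direction concerns unfoldings \cite{LP}.

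Finally, pre-nets are special computads. M\'etayer \cite{Metayer} proved that
retracts of strict $\omega$-categories free on computads are free, and the
corresponding comonad has been studied by Garner \cite{Garner} and Markakis
\cite{Markakis}. We therefore claim no novelty for the statements about retracts
and coalgebras in the left column. Our proof for retracts adapts M\'etayer's
method to isotropy and to commutativity.

\section{Executions}
\label{sec:executions}

We need explicit descriptions of $FN$. They are known in substance, but we fix
the form in which we use them.

\begin{defn}
Let $N$ be a $\Sigma$-net or a pre-net. A \defin{diagram} from a word $x$ to a
word $y$ has a finite set of vertices labelled by transitions. A vertex has an
input port for each letter of the source of its label, and an output port for
each letter of the target. The diagram also has a place-preserving bijection
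from the letters of $x$ together with all output ports to the letters of $y$
together with all input ports. The matched pairs are called \defin{wires}, and
they must form no directed cycle. A \defin{through wire} joins a letter of $x$
to a letter of $y$.
\end{defn}

Diagrams are composed by joining wires and tensored by juxtaposition. By the
theorem of Joyal and Street \cite[Chapter 2]{JS}, the free symmetric strict
monoidal category on a pre-net has words as objects and isomorphism classes of
diagrams as morphisms.

For a $\Sigma$-net we also allow \defin{moves}. A move changes the label $t$ of
a vertex to $\beta\cdot t\cdot\alpha$, and compensates by permuting its input
wires by $\alpha^{-1}$ and its output wires by $\beta^{-1}$. Diagrams related by
moves and isomorphisms are \defin{equivalent}. A move only renumbers ports, so
an equivalence matches up vertices and wires, preserving incidence and the
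attachment of wires to $x$ and $y$.

\begin{prop}[cf.\ {\cite[Sections 6--7]{Kock}}]
\label{prop:diagrams}
For a $\Sigma$-net $N$, the objects of $FN$ are words of places and the
morphisms are equivalence classes of diagrams.
\end{prop}

\begin{proof}
Forget the action to get a pre-net, and let $D$ be the free symmetric strict
monoidal category on it. Equivalence of diagrams respects composition and tensor
product, so it defines a quotient of $D$. A diagram with a chosen vertex
labelled $t$ can be written $X_2\circ(t\otimes 1)\circ X_1$, and a move at that
vertex replaces $t$ by
$\beta^{-1}\circ(\beta\cdot t\cdot\alpha)\circ\alpha^{-1}$. So a strict functor
out of $D$ descends to the quotient exactly when it identifies each
$\beta\cdot t\cdot\alpha$ with $\beta\circ t\circ\alpha$. This is the universal
property of $FN$.
\end{proof}

Call a set $L$ of vertices \defin{initial} if every wire into a vertex of $L$
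comes from $x$ or from a vertex of $L$. A wire \defin{crosses} $L$ if it starts
in $x$ or $L$ and ends in $y$ or at a vertex outside $L$. Ordering the crossing
wires cuts the diagram into a composite of two diagrams, and changing the order
changes this factorization by a symmetry of the middle object. Every
factorization of a morphism comes from such a cut of any chosen representative:
compose diagrams for the two factors, and transport the resulting cut along an
equivalence.

For the outer columns we use paths. A \defin{whiskering} of a morphism $f$ is a
morphism $1_u\otimes f\otimes 1_v$. It is \defin{proper} if $u\otimes v$ is not
the unit object $I$. For a pre-net or Petri net, form a graph whose vertices are
words and whose edges are the formal whiskerings $1_u\otimes t\otimes 1_v$ of
transitions. For a Petri net, only $t$ and the multiset $u+v$ are recorded.

\begin{prop}[cf.\ \cite{BD,DMM}]
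\label{prop:paths}
For a pre-net or Petri net $N$, the category $FN$ is the free category on this
graph modulo the interchanges
$(1\otimes c)\circ(b\otimes 1)=(b\otimes 1)\circ(1\otimes c)$, where $b$ and $c$
are edges.
\end{prop}

\begin{proof}
Whiskering preserves these relations, so it acts on the quotient. By induction,
the interchange equation holds there for arbitrary paths $b,c$. Taking its
common value as $b\otimes c$ gives a strict monoidal category, which is
commutative in the Petri case because $b\otimes 1_z=1_z\otimes b$. An assignment
on places and transitions extends uniquely to edges and then to paths, and the
extension respects interchanges and tensor products.
\end{proof}

A \defin{subnet} of $N$ is a set of places and a set of transitions, closed
under the action, whose sources and targets use only those places.

\begin{lem}
\label{lem:basic}
Let $N$ be a net of any of the three kinds, with places $S$.
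\begin{enumerate}
\item Each morphism $X$ of $FN$ has a finite multiset $\#X$ of transition
classes, its \defin{firings}, which is additive under $\circ$ and $\otimes$. The
functor $PS\to FN$ is faithful. A morphism is a symmetry iff it has no firings,
iff it is invertible.
\item A morphism with at least two firings is a composite of two non-invertible
morphisms. A morphism with one firing has the form
$\beta\circ(1_u\otimes t\otimes 1_v)\circ\alpha$ for a transition $t$ and
symmetries $\alpha,\beta$, and it determines $u\otimes v$ up to isomorphism.
Those with $u\otimes v=I$ correspond bijectively to the transitions of $N$.
\item If $N'$ is a subnet of $N$, then $FN'\to FN$ is injective on objects and
morphisms. Its image consists of the morphisms whose domain uses only places of
$N'$ and whose firings lie in $N'$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), count the vertices of a diagram or the edges of a path. A diagram
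without vertices is just a permutation. For (2), cut after a minimal vertex or
after the first edge. A path of length one admits no interchange. In a diagram
with one vertex, $u\otimes v$ lists the through wires; if there are none, the
diagram is $\beta\circ t\circ\alpha$, and the transition
$\beta\cdot t\cdot\alpha$ is a complete invariant under moves. For (3), a
diagram or path with the stated domain and firings uses only places of $N'$, and
moves and interchanges change neither the domain nor the firings.
\end{proof}

\section{Refinement categories}
\label{sec:refinement}

Let $C$ be a monoidal category of one of our three kinds. An \defin{isomorphism
of arrows} $f\to g$ is a pair $(\alpha,\beta)$ of invertible morphisms with
$\beta\circ f=g\circ\alpha$, and we write $f\cong g$ if there is one. A
\defin{factorization} of $h$ is a pair $(f,g)$ with $h=g\circ f$. It is
\defin{proper} if neither $f$ nor $g$ is invertible.

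\begin{defn}
We say $C$ has \defin{free core} if there is a set $S$ of objects such that
$PS\to C$ is an isomorphism onto the subcategory of all objects and all
invertible morphisms. The set $S$ is then unique, being the basis of the monoid
of objects, and we call its elements \defin{places}.

A \defin{length function} on $C$ assigns to each morphism $f$ a natural number
$\ell(f)$, unchanged by whiskering, such that
$\ell(g\circ f)\ge\ell(f)+\ell(g)$, and $\ell(f)=0$ iff $f$ is invertible.
\end{defn}

It follows that isomorphic arrows have the same length, that
$\ell(f\otimes g)\ge\ell(f)+\ell(g)$, and that both factors in a proper
factorization of $h$ are shorter than $h$.

\begin{defn}
A morphism is \defin{irreducible} if it is not invertible and has no proper
factorization. It is an \defin{atom} if, in addition, it is not isomorphic to a
proper whiskering of any morphism. If $C$ has free core, its places and atoms
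form a net $\At(C)$, on which symmetries act by composition.
\end{defn}

\begin{defn}
Two factorizations $(f,g)$ and $(f',g')$ \defin{form a diamond} if there are
morphisms $a,b,c,d$ as in \eqref{eq:diamond} and invertible morphisms
$\theta,\theta'$ such that
\begin{equation}
\label{eq:sides}
\begin{aligned}
 f&=\theta\circ(b\otimes 1)\circ a, & g\circ\theta&=d\circ(1\otimes c),\\
 f'&=\theta'\circ(1\otimes c)\circ a,\qquad & g'\circ\theta'&=d\circ(b\otimes 1).
\end{aligned}
\end{equation}
We say $C$ satisfies \defin{sequential refinement} if any two factorizations of
the same morphism form a diamond.
\end{defn}

\begin{defn}
A symmetric strict monoidal category satisfies \defin{parallel refinement} if,
for every isomorphism of arrows $\iota\maps f_1\otimes f_2\to g_1\otimes g_2$,
there are morphisms $h_{ij}$ for $i,j\in\{1,2\}$ and isomorphisms of arrows
\[
 \phi_i\maps f_i\to h_{i1}\otimes h_{i2},\qquad
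 \psi_j\maps g_j\to h_{1j}\otimes h_{2j}
\]
such that
\begin{equation}
\label{eq:parallel}
 (\psi_1\otimes\psi_2)\circ\iota
 =(1\otimes\sigma\otimes 1)\circ(\phi_1\otimes\phi_2),
\end{equation}
where $\sigma\maps h_{12}\otimes h_{21}\to h_{21}\otimes h_{12}$ is the
symmetry. A \defin{refinement category} is a symmetric strict monoidal category
that has free core and a length function and satisfies sequential and parallel
refinement.
\end{defn}

The outer columns call for different conditions.

\begin{defn}
The \defin{chain condition} says that any two proper factorizations of a
morphism are joined by a finite sequence of proper factorizations in which
neighbors form a diamond, in one order or the other. The \defin{whiskering
condition} says that every whiskering $1_u\otimes t\otimes 1_v$ of an atom is
irreducible and determines $t$, $u$ and $v$. In the commutative case we ask only
that it determine $t$ and $u\otimes v$.
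\end{defn}

\begin{prop}
\label{prop:necessary}
For any net $N$, the category $FN$ satisfies condition \emph{(e)} of
Theorem~\ref{thm:main}, and $N\cong\At(FN)$ naturally in $N$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:basic}, the core is free, the number of firings is a length
function, the irreducible morphisms are those with one firing, and the atoms are
the transitions.

Let $N$ be a $\Sigma$-net. Two factorizations $(f,g)$ and $(f',g')$ of a
morphism come from initial sets $L,L'$ in a single diagram. The sets $L\cap L'$
and $L\cup L'$ are also initial. Let $a$ be the part before the cut at
$L\cap L'$ and $d$ the part after the cut at $L\cup L'$. The part in between has
vertices $(L\setminus L')\sqcup(L'\setminus L)$. No wire joins these two sets,
because $L$ and $L'$ are initial. So for suitable orderings of the crossing
wires the middle part is $b\otimes c$, where $b$ consists of the vertices in
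$L\setminus L'$ with their wires, and $c$ consists of everything else. Then
$(b\otimes 1)\circ a$ and $d\circ(1\otimes c)$ are the two halves of a cut at
$L$, so they differ from $f$ and $g$ by a symmetry $\theta$. The same argument
for $L'$ gives the rest of \eqref{eq:sides}.

Next let $\iota\maps f_1\otimes f_2\to g_1\otimes g_2$ be an isomorphism of
arrows. After reordering inputs and outputs by $\iota$, the juxtaposition of
diagrams for $f_1,f_2$ is equivalent to the juxtaposition of diagrams for
$g_1,g_2$. Fix an equivalence. It matches up connected components, where a
through wire counts as a component. Let $h_{ij}$ be the union of the components
lying in both $f_i$ and $g_j$, with its inputs and outputs in any order.
Comparing orderings gives $\phi_i$ and $\psi_j$. Both sides of
\eqref{eq:parallel} send each input or output of $f_1\otimes f_2$ to the
corresponding wire end of $h_{11}\otimes h_{21}\otimes h_{12}\otimes h_{22}$, so
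they are equal.

Now let $N$ be a pre-net or Petri net. The whiskering condition holds because
paths of length one admit no interchange. Every proper factorization is a cut of
a representing path at an interior point. Two cuts of one path form a diamond,
with $b$ the segment between them and $c=1_I$. Two paths that differ by one
interchange, each cut between the two edges involved, also give a diamond. The
chain condition now follows from Proposition~\ref{prop:paths}.
\end{proof}

\begin{ex}
\label{ex:independent}
None of the four conditions on a refinement category follows from the other
three. Each category below has objects $p^n$ for $n\in\N$ and satisfies three of
the conditions. None is a category of executions, so by
Theorem~\ref{thm:recognition} the fourth condition fails.
\begin{enumerate}
\item \emph{Free core.} Take the discrete category. Here $\sigma_{p,p}$ is an
identity.
\item \emph{Length function.} Take as morphisms the permutations with each
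strand labelled by a nonnegative real number, where labels add under
composition. Parallel refinement holds by sorting strands. For sequential
refinement, let $a$ carry the smaller of the labels of $f$ and $f'$ on each
strand, and give the strand to $b$ or $c$ according to which is larger. There
are non-invertible morphisms but no atoms.
\item \emph{Sequential refinement.} Label strands by $\N^2$ instead, and use the
sum of all coordinates as length. Now two distinct atoms $p\to p$ commute.
\item \emph{Parallel refinement.} Take the permutations, together with one
morphism $p^m\to p^n$ of length $n-m$ whenever $m<n$. Given factorizations
$(f,g)$ and $(f',g')$ of a morphism through $p^k$ and $p^{k'}$ with $k\le k'$,
there is $c$ with $f'=c\circ f$ and $g=g'\circ c$. This gives a diamond with
$b=1_I$. But the morphism $t\maps I\to p$ satisfies
$t\otimes 1_p=1_p\otimes t$, which cannot happen for diagrams.
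\end{enumerate}
\end{ex}

\begin{ex}
\label{ex:collective}
Sequential refinement can fail for Petri nets. Take one place $p$ and
transitions $s,s'\maps p\to I$ and $r\maps I\to p$. In the free commutative
monoidal category,
\[
 s'\circ r\circ s=(s'\otimes s)\circ(r\otimes 1_p)
 =(s\otimes s')\circ(r\otimes 1_p)=s\circ r\circ s'.
\]
Suppose $s=(b\otimes 1_v)\circ a$ and $s'=(1_u\otimes c)\circ a$. Since $s$ and
$s'$ share no firing, $a$ is an identity, so $u\otimes v=p$. But $s$ and $s'$
are atoms, so $u=v=I$. Thus $(s,s'\circ r)$ and $(s',s\circ r)$ do not form a
diamond.
\end{ex}

\section{Description of the images}
\label{sec:images}

If $C$ has free core, there is a strict functor $E\maps F\At(C)\to C$ sending
each place and each atom to itself. It is bijective on objects and on
symmetries, and we use it to identify these in the two categories.

\begin{thm}
\label{thm:recognition}
If $C$ satisfies condition \emph{(e)} of Theorem~\ref{thm:main}, then $E$ is an
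isomorphism. In particular, the refinement categories are exactly the categories
of executions of $\Sigma$-nets.
\end{thm}

Throughout this section $C$ has free core and a length function $\ell$. A
morphism $X$ of $F\At(C)$ is a composite of symmetries and whiskered atoms, so
$\ell(EX)$ is at least the number of firings of $X$. Hence $EX$ is invertible
only if $X$ is a symmetry, and $EX$ has a proper factorization whenever $X$ has
at least two firings.

\begin{lem}
\label{lem:full}
The functor $E$ is full.
\end{lem}

\begin{proof}
We find a preimage of $h$ by induction on $\ell(h)$, and for fixed $\ell(h)$ on
the number of letters in its domain. Invertible morphisms and atoms have
preimages. If $h$ has a proper factorization, both factors are shorter. In the
remaining case $h$ is isomorphic to a proper whiskering of some $g$, which has
the same length and a domain with fewer letters.
\end{proof}

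\begin{lem}
\label{lem:two}
Suppose $C$ satisfies the chain condition, and every morphism of length less
than $n$ has exactly one preimage under $E$. If $X$ and $Y$ each have at least
two firings, and $EX=EY$ has length $n$, then $X=Y$.
\end{lem}

\begin{proof}
Put $h=EX$. In a proper factorization $(f,g)$ of $h$, both factors have unique
preimages $\hat f,\hat g$. Call $\hat g\circ\hat f$ the \emph{lift} of the
factorization. By Lemma~\ref{lem:basic}(2), both $X$ and $Y$ are lifts of proper
factorizations of $h$. So it suffices to show that two proper factorizations
forming a diamond have the same lift.

Given \eqref{eq:sides}, use Lemma~\ref{lem:full} to choose preimages
$\tilde a,\tilde b,\tilde c,\tilde d$ of $a,b,c,d$. By uniqueness of preimages,
\[
 \hat f=\theta\circ(\tilde b\otimes 1)\circ\tilde a,\qquad
 \hat g=\tilde d\circ(1\otimes\tilde c)\circ\theta^{-1}.
\]
So the lift of $(f,g)$ is $\tilde d\circ(\tilde b\otimes\tilde c)\circ\tilde a$.
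The same calculation gives the same lift for $(f',g')$.
\end{proof}

\begin{lem}
\label{lem:split}
Let $C$ be a refinement category.
\begin{enumerate}
\item If $t$ and $t'$ are atoms, every isomorphism of arrows
$t\otimes 1_z\to t'\otimes 1_{z'}$ is the tensor product of an isomorphism
$t\to t'$ and an isomorphism $1_z\to 1_{z'}$.
\item If $f\otimes 1_z=f'\otimes 1_z$, then $f=f'$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply parallel refinement to an isomorphism
$\iota\maps f\otimes 1_z\to f'\otimes 1_{z'}$. Since
$h_{21}\otimes h_{22}\cong 1_z$ and $h_{12}\otimes h_{22}\cong 1_{z'}$, the
morphisms $h_{12}$ and $h_{21}$ have length zero, so they are symmetries. Let
$x_{ij}$ be the domain of $h_{ij}$. If $x_{12}=x_{21}=I$, then
$h_{12}=h_{21}=1_I$, and \eqref{eq:parallel} becomes
\begin{equation}
\label{eq:split}
 \iota=(\psi_1^{-1}\circ\phi_1)\otimes(\psi_2^{-1}\circ\phi_2).
\end{equation}

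In (1) we have $t\cong h_{11}\otimes 1_{x_{12}}$ and
$t'\cong h_{11}\otimes 1_{x_{21}}$. As $t$ and $t'$ are atoms,
$x_{12}=x_{21}=I$, and \eqref{eq:split} is the claim.

In (2), $f$ and $f'$ have the same domain $x$ and the same codomain. Take
$\iota$ to be the identity. Since the core is free, the domain component of
\eqref{eq:parallel} is an equation between permutations. Its left side maps the
letters of $x$ onto the blocks $x_{11}$ and $x_{21}$, while its right side maps
them onto the blocks $x_{11}$ and $x_{12}$. So again $x_{12}=x_{21}=I$. By
\eqref{eq:split}, both components of $\psi_1^{-1}\circ\phi_1\maps f\to f'$ are
identity permutations, so $f=f'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recognition}]
By Lemma~\ref{lem:full}, it remains to show that $EX=EY$ implies $X=Y$. We use
induction on $n=\ell(EX)$. If $n=0$, then $X$ and $Y$ are symmetries, and they
are equal because the core is free. So let $n>0$, in which case both have
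firings. Sequential refinement implies the chain condition, so
Lemma~\ref{lem:two} applies in all three columns. It settles the case where both
have at least two firings. Assume from now on that $X$ has exactly one.

In the outer columns, $EX$ is a whiskering of an atom. By the whiskering
condition it is irreducible, so $Y$ also has exactly one firing, and the
uniqueness part of that condition gives $X=Y$.

Now let $C$ be a refinement category. After composing $X$ and $Y$ with
symmetries, we may assume $X=t\otimes 1_z$ for an atom $t\maps x\to y$.

Suppose $Y$ has at least two firings. We add a second copy of $z$ and compare
\[
 Y\otimes 1_z \qquad\text{and}\qquad
 (1_y\otimes\sigma_{z,z})\circ(Y\otimes 1_z)\circ(1_x\otimes\sigma_{z,z}).
\]
Both have at least two firings, and $E$ sends both to
$t\otimes 1_z\otimes 1_z$, which has length $n$. By Lemma~\ref{lem:two} they are
equal. In the second diagram, each letter of the first copy of $z$ in the domain
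is joined by a through wire to the corresponding letter of the first copy of $z$
in the codomain. Equivalence of diagrams preserves this property, so it holds
for $Y\otimes 1_z$. Therefore $Y=Y'\otimes 1_z$, where $Y'$ has at least two
firings. Then $t\otimes 1_z=EY'\otimes 1_z$, and Lemma~\ref{lem:split}(2) gives
$t=EY'$. This is impossible, because $EY'$ has a proper factorization.

So $Y=\beta^{-1}\circ(t'\otimes 1_{z'})\circ\alpha$ for an atom $t'$ and
symmetries $\alpha,\beta$. The equation $EX=EY$ says that $(\alpha,\beta)$ is an
isomorphism of arrows $t\otimes 1_z\to t'\otimes 1_{z'}$ in $C$. By
Lemma~\ref{lem:split}(1), $\alpha=\alpha_1\otimes\gamma$ and
$\beta=\beta_1\otimes\gamma$, where $t=\beta_1^{-1}\circ t'\circ\alpha_1$ in
$C$. This last equation says that $t=\beta_1^{-1}\cdot t'\cdot\alpha_1$ in the
net $\At(C)$, so it holds in $F\At(C)$ as well. Hence $Y=t\otimes 1_z=X$.
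\end{proof}

\begin{cor}
\label{cor:equivalence}
In each column, $F$ and $\At$ are inverse equivalences between the category of
nets and the category of monoidal categories satisfying \emph{(e)} and strict
functors preserving places and atoms. Every isomorphism $FN\to FM$ comes from a
unique isomorphism $N\to M$.
\end{cor}

\begin{proof}
The isomorphisms $N\cong\At(FN)$ and $F\At(C)\cong C$ are natural for these
morphisms. Places and atoms are defined intrinsically, so every isomorphism
preserves them.
\end{proof}

Strictness is not essential in the middle column. Length functions and both
refinement axioms make sense in any symmetric monoidal category, once
associators are inserted, and they are invariant under symmetric monoidal
equivalence.

\begin{cor}
\label{cor:weak}
A symmetric monoidal category $C$ is symmetric monoidally equivalent to $FN$ for
some $\Sigma$-net $N$ if and only if its groupoid of invertible morphisms is
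symmetric monoidally equivalent to some $PS$, it has a length function, and it
satisfies sequential and parallel refinement. The $\Sigma$-net $N$ is unique up
to isomorphism.
\end{cor}

\begin{proof}
Necessity follows from Proposition~\ref{prop:necessary}. Conversely, let
$J\maps PS\to C$ be a strong symmetric monoidal functor giving the equivalence.
Let $C'$ have words as objects, with $C'(x,y)=C(Jx,Jy)$, and define its tensor
product of morphisms by conjugating with the structure isomorphisms of $J$. Then
$C'$ is a refinement category equivalent to $C$, and
Theorem~\ref{thm:recognition} applies.

An equivalence $FN\to FM$ induces an isomorphism between the free commutative
monoids of isomorphism classes of objects, so it is a bijection on places.
Conjugating with its structure isomorphisms makes it strict, fully faithful and
bijective on objects. Thus $N\cong M$ by Corollary~\ref{cor:equivalence}.
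\end{proof}

\section{Retracts and coalgebras}
\label{sec:retracts}

We now treat all three columns at once. We begin with a familiar fact about
monoids, whose noncommutative case is also the starting point of \cite{Metayer}.
Let $e$ be an idempotent endomorphism of a free monoid or a free commutative
monoid. Call a letter $p$ \defin{dead} if $e(p)$ is empty, and \defin{live} if
$p$ occurs in $e(p)$.

\begin{lem}
\label{lem:idempotent}
If $p$ is live, then $e(p)$ consists of one copy of $p$ and some dead letters.
Every letter of a word fixed by $e$ is live or dead. The fixed words form a free
monoid, or a free commutative monoid, on the words $e(p)$ with $p$ live.
\end{lem}

\begin{proof}
If $e(p)=upv$, then $e(p)=e(u)e(p)e(v)$, so $e(u)$ and $e(v)$ are empty. Next
let $w$ be fixed, and let $A$ be the set of its non-dead letters. For $q\in A$,
the word $e(q)$ is fixed and nonempty, so it contains a non-dead letter.
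Counting occurrences of non-dead letters in $w=e(w)$ shows that $e(q)$ contains
exactly one, say $\pi(q)$, and that $\pi$ maps $A$ onto $A$. From
$e(q)=e(e(q))=e(\pi(q))$ we get $\pi\circ\pi=\pi$. So $\pi$ is the identity and
every $q\in A$ is live. Thus $w=e(w)$ is a product of words $e(q)$ with $q$
live. Deleting the dead letters from such a product recovers its factors.
\end{proof}

\begin{thm}
\label{thm:retract}
In each column, a retract of a category of executions is a category of
executions.
\end{thm}

\begin{proof}
Let $e\maps FN\to FN$ be an idempotent strict functor, and let $C$ consist of
its fixed objects and morphisms. By Lemma~\ref{lem:idempotent}, the objects of
$C$ are freely generated by the set $S'$ of words $e(p)$ with $p$ a live place.
An invertible morphism $\theta$ of $C$ is a symmetry of $FN$. Since
$\theta=e(\theta)$, it permutes the blocks $e(p)$ of its domain as wholes.
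Distinct permutations of these nonempty blocks are distinct symmetries of $FN$.
So $C$ has free core, with places $S'$.

The rule $[t]\mapsto\#e(t)$ defines an endomorphism $\bar e$ of the free
commutative monoid on transition classes. It satisfies $\#e(X)=\bar e(\#X)$, so
it is idempotent, and we may speak of live and dead transitions. Let $N_0$ be
the subnet of $N$ containing all places and all transitions that are live or
dead. By Lemmas~\ref{lem:idempotent} and~\ref{lem:basic}(3),
$C\subseteq FN_0\subseteq FN$.

Let $M$ be the net with places $S'$ whose transitions are the morphisms of $C$
isomorphic in $C$ to some $e(t)$ with $t$ live. The evident strict functor
$j\maps FM\to C$ is bijective on objects and on symmetries, and injective on
transitions. Define a strict functor $k\maps FN_0\to FM$ as follows. On objects
it is $e$. A live transition $t$ goes to the transition $e(t)$ of $M$. For a
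dead transition $t$, the morphism $e(t)$ has no firings, so it is a symmetry of
$C$, and we send $t$ to the corresponding symmetry of $FM$. These choices
respect the action of symmetries, because they do so after applying $j$, and $j$
is injective on transitions and on symmetries. We have $jk=e$ on generators,
hence on $FN_0$. In particular $jk$ is the identity on $C$.

The functor $kj$ is the identity on objects, so it remains to check that it
fixes each transition $m=e(t)$ of $M$ with $t$ live. By
Lemma~\ref{lem:idempotent}, $e(t)$ has one firing in the class of $t$, and its
other firings are dead. Hence $kj(m)=k(e(t))$ is isomorphic to a whiskering of
$k(t)=m$. It has the same domain as $m$, so the whiskering is trivial and
$kj(m)$ is a transition of $M$. Since $jkj(m)=j(m)$, we get $kj(m)=m$. Thus
$C\cong FM$.
\end{proof}

\begin{thm}
\label{thm:comonadic}
In each column, $F$ is comonadic.
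\end{thm}

\begin{proof}
We use the dual of the crude monadicity theorem \cite[Section 3.5]{BW}: a left
adjoint is comonadic if it reflects isomorphisms, and equalizers of pairs with a
common retraction exist in its domain and are preserved by it. By
Corollary~\ref{cor:equivalence}, $F$ reflects isomorphisms.

Let $g,h\maps N\to M$ and $r\maps M\to N$ satisfy $rg=rh=1$. If $g$ and $h$
agree on a word, they agree on each of its letters $p$, since $g(p)=h(q)$ for
some letter $q$, and applying $r$ gives $p=q$. So the places and transitions on
which $g$ and $h$ agree form a subnet $N'$, which is their equalizer.

Suppose $Fg(X)=Fh(X)$. Then the domain of $X$ uses only places of $N'$. If $[t]$
is a firing of $X$, then $[g(t)]=[h(t')]$ for some firing $[t']$ of $X$, and
applying $r$ gives $[t]=[t']$. So $g(t)=\pi\cdot h(t)$, where $\pi$ is a pair of
permutations of the input and output positions (trivial in the outer columns).
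Applying $r$ again gives $t=\pi\cdot t$, whence $g(t)=h(\pi\cdot t)=h(t)$. So
all firings of $X$ lie in $N'$. By Lemma~\ref{lem:basic}(3), $FN'$ is exactly
the subcategory of $FN$ on which $Fg$ and $Fh$ agree, which is their equalizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:necessary} and Theorem~\ref{thm:recognition} show that (a)
and (e) are equivalent and identify $N$. The unit of the adjunction makes $FN$ a
coalgebra, a coalgebra structure is a section of the counit, and such a section
makes $C$ a retract of $FUC$. So (a)$\Rightarrow$(d)$\Rightarrow$(c)%
$\Rightarrow$(b), and (b)$\Rightarrow$(a) is Theorem~\ref{thm:retract}. The last
sentence of the theorem is Theorem~\ref{thm:comonadic} together with
Corollary~\ref{cor:equivalence}.

Finally, by comonadicity, two coalgebra structures on $C$ are transported from
the canonical ones along isomorphisms $C\cong FN$ and $C\cong FM$. The composite
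$FN\cong FM$ comes from an isomorphism of nets, so it is a coalgebra morphism.
Hence the two structures coincide.
\end{proof}

\section{Relation to pre-nets and whole-grain Petri nets}
\label{sec:relation}

In \cite[Sections 7--8]{BGMS}, pre-nets and Petri nets are mapped into $\SNet$
by functors $F_\pre$ and $G_\pet$. The full image of $F_\pre$ consists of the
$\Sigma$-nets with trivial isotropy groups. It is equivalent to the category of
Kock's whole-grain Petri nets, and $FF_\pre Q$ is the free symmetric strict
monoidal category on the pre-net $Q$. The functor $G_\pet$ is fully faithful,
and its image consists of the $\Sigma$-nets whose isotropy groups are as large
as possible. Combining these facts with Corollary~\ref{cor:equivalence} gives
the following.

\begin{cor}
Under the equivalence between $\Sigma$-nets and refinement categories,
whole-grain Petri nets correspond to the refinement categories in which no atom
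has a nontrivial automorphism. Petri nets correspond to those in which
$\beta\circ t\circ\alpha=t$ for every atom $t$ and all automorphisms
$\alpha,\beta$ of its domain and codomain.
\end{cor}

We next use the axioms to find nets where no generators are visible. It is
classical that two homomorphisms between free monoids agree on a free submonoid.
Here is an analogue for executions. One can think of $G$ and $H$ below as two
implementations of the transitions of $N$ by runs of $Q$.

\begin{thm}
\label{thm:equalizer}
Let $N$ be a $\Sigma$-net, and let $Q$ be a pre-net in which every transition
has at least one input. If the strict functors $G,H\maps FN\to FF_\pre Q$ agree
on objects, then their equalizer is the category of executions of a $\Sigma$-net
with the same places as $N$.
\end{thm}

\begin{lem}
\label{lem:unique}
For such $Q$, the following hold in $FF_\pre Q$.
\begin{enumerate}
\item If $h\otimes k=h'\otimes k'$ and $h,h'$ are parallel, then $h=h'$ and
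$k=k'$.
\item The morphisms $a,b,c,d$ in \eqref{eq:diamond} are determined by the
objects $u,v,u',v'$ and the composites $(b\otimes 1)\circ a$,
$(1\otimes c)\circ a$ and $d\circ(1\otimes c)$.
\end{enumerate}
\end{lem}

\begin{proof}
Morphisms are isomorphism classes of diagrams for $Q$. Every vertex and wire of
such a diagram can be reached from an input, by acyclicity and the hypothesis on
$Q$. An isomorphism of diagrams fixes the inputs, so an isomorphism from
$h\otimes k$ to $h'\otimes k'$ carries $h$ to $h'$ and $k$ to $k'$. This proves
(1).

For (2) we name the parts of a diagram by their histories. The $i$th input wire
is named $i$. A vertex labelled $t$ whose input wires are named $w_1,\dots,w_m$
is named $t(w_1,\dots,w_m)$, and its $j$th output wire is named by this
expression together with $j$. Since $m\ge 1$ and a wire enters at most one
vertex, induction shows that distinct vertices have distinct names, as do
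distinct wires. Isomorphisms preserve names. A morphism with given domain is
determined by its set of vertex names and its list of output wire names. Names
in $a$ are unchanged in any composite $g\circ a$. So an isomorphism from
$g\circ a$ to $g'\circ a$ is the identity on $a$, and restricts to an
isomorphism from $g$ to $g'$. Thus every morphism is an epimorphism.

Put $f=(b\otimes 1)\circ a$ and $f'=(1\otimes c)\circ a$. The vertices of $b$
and $c$ have distinct names, since they all occur in $(b\otimes c)\circ a$. So
the vertex names of $a$ are those common to $f$ and $f'$. The output names of
$a$ in the block $u$ can be read from $f'$, and those in the block $v$ from $f$.
Hence $a$ is determined. As $a$ is an epimorphism, $b\otimes 1$ and $1\otimes c$
are determined, and so are $b$ and $c$ by (1). As $1\otimes c$ is an
epimorphism, $d$ is determined too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equalizer}]
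The equalizer $K\subseteq FN$ contains all objects and all symmetries. So it has
free core, and the number of firings is a length function on it.

Given two factorizations in $K$, choose a diamond $a,b,c,d$ for them in $FN$. By
\eqref{eq:sides}, the three composites in Lemma~\ref{lem:unique}(2) lie in $K$.
The images of the diamond under $G$ and $H$ therefore have the same objects and
the same three composites, so they coincide. Thus $a,b,c,d$ lie in $K$.

Given an isomorphism $f_1\otimes f_2\to g_1\otimes g_2$ with all $f_i,g_j$ in
$K$, choose a parallel refinement $h_{ij}$ in $FN$. Then
$h_{i1}\otimes h_{i2}\cong f_i$ lies in $K$, so
$Gh_{i1}\otimes Gh_{i2}=Hh_{i1}\otimes Hh_{i2}$. By Lemma~\ref{lem:unique}(1),
each $h_{ij}$ lies in $K$. So $K$ is a refinement category, and
Theorem~\ref{thm:recognition} applies.
\end{proof}

The hypothesis on inputs cannot be dropped. Nets with no places generate free
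commutative monoids, and the equalizer of the maps $\N^4\to\N$ given by
$n_1+n_2$ and $n_3+n_4$ is not free. Nor can the $\Sigma$-net in the conclusion
be replaced by one of the other kinds of net, as our last example shows.

\begin{ex}
\label{ex:cyclic}
Let $N$ come from the pre-net with places $p,q,r$ and transitions
$A\maps p\to qr$ and $B\maps qr\to I$. Let $Q$ be this pre-net with an extra
transition $t\maps q\to q$. Let $G$ and $H$ fix the places, and put
\[
 GA=(t\otimes 1_r)\circ A,\quad GB=B,\qquad
 HA=A,\quad HB=B\circ(t\otimes 1_r).
\]
So $G$ inserts $t$ on each $q$-wire leaving an $A$, and $H$ inserts it on each
$q$-wire entering a $B$. A diagram lies in the equalizer $K$ exactly when each
of its $q$-wires is a through wire or runs from an $A$ to a $B$.

For $n\ge 1$, let $Z_n\maps p^n\to I$ have vertices $A_i,B_i$ for
$i\in\mathbb Z/n$, a $q$-wire from $A_i$ to $B_i$, and an $r$-wire from $A_i$ to
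$B_{i+1}$. A factorization of $Z_n$ in $K$ comes from an initial set that no
$q$-wire crosses. If this set contains $A_i$ then it contains $B_i$, and if it
contains $B_i$ then it contains $A_i$ and $A_{i-1}$. So it contains all vertices
or none. Since $Z_n$ has no through wires, it is an atom of $K$. A permutation
of the inputs fixes $Z_n$ exactly when it commutes with $i\mapsto i+1$. Thus the
isotropy group of $Z_n$ is the cyclic subgroup $\mathbb Z/n$ of the symmetric
group on $n$ letters.

For $n\ge 3$ this subgroup is neither trivial nor the whole group. By
Corollary~\ref{cor:weak}, $K$ is not equivalent to $FM$ for any $M$ in the image
of $F_\pre$ or $G_\pet$, although it was built from pre-nets alone.
\end{ex}

\section{Conclusion and future work}

The execution semantics of nets loses no information, and its image can be
described without reference to nets. For $\Sigma$-nets the description is a
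two-dimensional form of Levi's theorem. It also gives a reason to allow
arbitrary isotropy groups: the refinement axioms permit them, and they appear in
equalizers of the simplest categories of executions.

Two questions remain open here. For Petri nets we have shown that one diamond is
not enough, but not whether chains of some fixed length would be. It would also
be interesting to drop the assumption in Theorem~\ref{thm:equalizer} that the
functors agree on objects. This may require nets whose places, as well as their
transitions, have isotropy groups.

\end{document}
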